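\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\makeatletter
\renewcommand{\@seccntformat}[1]{\S\,\csname the#1\endcsname.\ }
\makeatother
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\Gamma}
\newcommand{\M}{\widetilde M}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf Estimates by the Tension Field,\\[1mm] Uniformly in the Homotopy Class}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:} Chen and Jost estimated the first and second derivatives of a map into a compact manifold of nonpositive curvature by its tension field, with constants depending on the homotopy class. We remove this dependence for all locally symmetric targets and all targets of dimension at most three, and reduce the general case to a property of the fundamental groups.

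{\bf MR Classification}: 58E20, 53C35, 20F65.
\end{quote}

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold without boundary, $\lambda_1$ its first nonzero eigenvalue, and $\|\cdot\|$ the norm of $L^2(M)$. A real function on $M$ satisfies $\|du\|\le\lambda_1^{-1/2}\|\Delta u\|$. If $u$ takes values in a circle, the Hodge decomposition gives
\[
\|du\|\le\|dh\|+\lambda_1^{-1/2}\|\Delta u\|,
\]
where $h$ is harmonic and homotopic to $u$. The topology of $u$ appears in the first term only. The constant in front of $\Delta u$ is the same for all homotopy classes.

For a smooth map $f$ from $M$ to a compact manifold $N$ of nonpositive sectional curvature, the Laplacian is replaced by the tension field $\tau(f)=\tr\nabla df$, the negative gradient of $E(f)=\frac12\|df\|^2$. Chen and Jost \cite[Theorems 2.1 and 2.2]{CJ} gave the estimates
\begin{align}
\|df\|&\le\|dh\|+C\|\tau(f)\|,\label{CJ1}\\
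\|df\|^2+\|\nabla df\|^2&\le C_1\|\tau(f)\|^2+C_2\|dh\|^2,\label{CJ2}
\end{align}
where $h$ is a harmonic map homotopic to $f$. Here $C$ and $C_1$ come from an argument by contradiction, and they depend on the homotopy class. This matters for equations $\tau(f)=V(x,f,df)$ with $|V|\le a+b|df|$. The estimate \eqref{CJ1} bounds their solutions when $b<1/C$, so the admissible size of $b$ changes with the class.

Kappeler, Kuksin and Schroeder \cite{KKS1,KKS2} studied such equations by bounding the width of a homotopy in terms of the energies of its ends; see also Kokarev \cite{K}. Their constants are independent of the class when $N$ has strictly negative curvature, and the same then holds in \eqref{CJ1} and \eqref{CJ2}. The corresponding bound for word hyperbolic groups is due to Bridson and Howie \cite{BH}. For other targets of nonpositive curvature, the constants in \cite{KKS1,K} depend on the class. G\"uneysu and Pigola \cite{GP} have a Hessian estimate that does not refer to the class, but it keeps the first derivatives on the right hand side.

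In the first part of this paper we prove \eqref{CJ1} and \eqref{CJ2} with constants depending {\bf only on $M$ and $N$} for every compact locally symmetric $N$, of any rank (Theorem \ref{thm:W22}). This comes from the inequality
\[
\|df\|^2-\inf_g\|dg\|^2\le C\,(1+\|df\|)\,\|\tau(f)\|
\]
for equivariant maps into a symmetric space of noncompact type, in which one constant serves for all representations of $\pi_1(M)$ (Theorem \ref{thm:rep}). The representation need not be discrete, and a harmonic map need not exist. For representations in $GL_n(\R)$ the constant is $C(M)n^{3/2}$, and this order in $n$ is optimal. We also determine exactly which complete locally symmetric targets admit a uniform linear estimate (Theorem \ref{thm:iff}).

The proof does not bound the distance between $f$ and a competitor $g$. It tests $\tau(f)$ against a bounded function of $\log(f^{-1}g)$, obtained by closing the large gaps in the spectrum. Test sections formed by functional calculus go back to Uhlenbeck--Yau \cite{UY} and Simpson \cite{S}. A finite dimensional relative of our inequality is the quantitative Kempf--Ness theorem of B\"urgisser et al.\ \cite{B+}.

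In the second part we prove the same uniform estimates for every compact $N$ of nonpositive curvature and dimension at most three, graph manifolds included (Theorem \ref{thm:three}). In the third part $N$ is any compact manifold of nonpositive curvature. We show that \eqref{CJ2} holds with uniform constants if and only if a condition on $\pi_1(M)$ and $\pi_1(N)$ is satisfied (Theorem \ref{thm:crit}), and we verify it for a further class of groups. We have not been able to decide whether it always holds. The last remark explains the difficulty.

\section{A uniform $W^{2,2}$-estimate for locally symmetric targets}

Let $X$ be a complete simply connected manifold of nonpositive curvature, and $\rho$ a homomorphism from $\pi_1(M)$ to its isometry group. We work with smooth $\rho$-equivariant maps $f:\M\to X$. The functions $|df|$, $|\tau(f)|$ and $d(f,g)$ descend to $M$, and all integrals are taken there. Put
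\[
e(\rho)=\inf\{\|df\|: f\text{ is $\rho$-equivariant}\},\qquad D=\operatorname{diam}M .
\]
If $N=X/\G$, homotopy classes of maps $M\to N$ correspond to conjugacy classes of homomorphisms $\rho:\pi_1(M)\to\G$. A harmonic map $h$ in the class has $\|dh\|=e(\rho)$, and it exists if $N$ is compact \cite{ES,H}.

We use two classical tools. The energy is convex along geodesic homotopies, so
\begin{equation}\label{convex}
E(f)-E(g)\le\int_M d(f,g)\,|\tau(f)| .
\end{equation}
Next, the heat flow $\partial_tf_t=\tau(f_t)$, $f_0=f$, exists for all time and remains equivariant \cite{ES,H,L}. No bound on the geometry of $X$ is needed, since $\sup|\partial_tf_t|$ does not increase and so the image of a fundamental domain stays bounded for bounded time. The norm $\|\tau(f_t)\|$ does not increase either, and $(\partial_t-\Delta)|df_t|^2\le2\kappa|df_t|^2$, where $\kappa\ge0$ and $\mathrm{Ric}^M\ge-\kappa$. Writing $\bar f=f_1$, we obtain a constant $C_0=C_0(M)$ with
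\begin{equation}\label{heat}
\begin{gathered}
\sup|d\bar f|\le C_0\|df\|,\qquad\|\tau(\bar f)\|\le\|\tau(f)\|,\\
0\le E(f)-E(\bar f)\le\|df\|\,\|\tau(f)\| .
\end{gathered}
\end{equation}
The last bound holds because $E(f)-E(\bar f)=\int_0^1\|\tau(f_t)\|^2dt$ is at most $\|\tau(f)\|^2$ and also at most $\|df\|^2$.

We want to replace $d(f,g)$ in \eqref{convex} by a quantity that stays bounded when $g$ is far from $f$. The following inequality gives the necessary freedom.

\begin{lemma}\label{lem:elem}
Let $\delta>0$ and $\min(\delta,\frac12)\le\sigma\le\delta$. Then for all $a,b\in\R$
\[
\frac{\sigma}{\sinh\delta}\,a\,(b-a\cosh\delta)\le\frac12(b^2-a^2).
\]
\end{lemma}

\begin{proof}
Put $p=\sigma/\sinh\delta$. Since $e^{-\delta}\sinh\delta\le\min(\delta,\frac12)$, we have $e^{-\delta}\le p\le1$. The right side minus the left side equals $\frac12(b-pa)^2+\frac12(p-e^{-\delta})(e^\delta-p)a^2$.
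\end{proof}

Let $P_n$ be the space of positive definite symmetric $n\times n$ matrices, with the metric $|V|_p^2=\tr(p^{-1}Vp^{-1}V)$. The group $GL_n(\R)$ acts isometrically by $p\mapsto apa^T$.

\begin{lemma}\label{lem:two}
Let $f,g$ be $\rho$-equivariant and $\Lambda=\sup|df|+\sup|dg|$. If $X=P_n$ and $\rho$ takes values in $GL_n(\R)$, then
\[
E(f)-E(g)\le n^{3/2}(4+D\Lambda)\int_M|\tau(f)| .
\]
If $X$ has curvature at most $-1$, this holds without the factor $n^{3/2}$.
\end{lemma}

\begin{proof}
We construct an equivariant $C^1$ section $\xi$ of $f^{-1}TX$ such that
\begin{equation}\label{test}
\langle df(v),\nabla_v\xi\rangle\le\tfrac12\bigl(|dg(v)|^2-|df(v)|^2\bigr)\qquad\text{for all }v\in T\M .
\end{equation}
Taking the trace and integrating by parts then gives $E(f)-E(g)\le\int\langle\tau(f),\xi\rangle$, and it remains to bound $|\xi|$.

Let $X=P_n$, and let $e^{s_1}\ge\dots\ge e^{s_n}$ be the eigenvalues of $f^{-1}g$. The $s_i$ descend to $M$, and they are $\Lambda$-Lipschitz by the minimax principle. Hence $I=\bigcup_is_i(M)$ is a union of $n$ intervals of length at most $D\Lambda$. Choose a smooth $\varphi:\R\to\R$ that vanishes near $-\infty$, with $0\le\varphi'\le1$, with $\varphi'=1$ on the $1$-neighbourhood of $I$, and with $\varphi'=0$ outside its $2$-neighbourhood. Then $0\le\varphi\le n(4+D\Lambda)$ and
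\begin{equation}\label{phi}
\min(s-s',1)\le\varphi(s)-\varphi(s')\le s-s'\qquad(s,s'\in I,\ s>s').
\end{equation}
Define
\[
\xi=f\,\varphi\bigl(\log(f^{-1}g)\bigr)=f^{1/2}\Psi f^{1/2},\qquad\Psi=\varphi(\log w),\quad w=f^{-1/2}gf^{-1/2}.
\]
The first expression shows that the construction commutes with the action of $GL_n(\R)$. The second shows that $\xi$ is symmetric and $C^1$, with $|\xi|^2=\sum\varphi(s_i)^2\le n^3(4+D\Lambda)^2$.

To check \eqref{test} at a point, we may assume that $f=1$ and $g=\diag(e^{s_i})$ there. Write $df(v)=A=(a_{ij})$ and $dg(v)=g^{1/2}(b_{ij})g^{1/2}$, so that $|df(v)|^2=\sum a_{ij}^2$ and $|dg(v)|^2=\sum b_{ij}^2$. At this point $\partial_vf^{1/2}=A/2$, and the Levi-Civita connection of $P_n$ gives
\[
\nabla_v\xi=\partial_v\xi-\tfrac12(A\xi+\xi A)=\partial_v\Psi .
\]
Moreover
\[
(\partial_vw)_{ij}=e^{(s_i+s_j)/2}b_{ij}-\tfrac12(e^{s_i}+e^{s_j})a_{ij}.
\]
The derivative of a function of a symmetric matrix, at a diagonal matrix, is entrywise multiplication by the divided differences \cite[Theorem V.3.3]{Bh}. If $s_i=s_j$, this gives $(\nabla_v\xi)_{ij}=b_{ij}-a_{ij}$, because $\varphi'(s_i)=1$. Otherwise it gives
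\[
(\nabla_v\xi)_{ij}=\frac{\sigma}{\sinh\delta}(b_{ij}-a_{ij}\cosh\delta),\qquad
\delta=\frac{|s_i-s_j|}2,\quad\sigma=\frac{|\varphi(s_i)-\varphi(s_j)|}2,
\]
and Lemma \ref{lem:elem} applies by \eqref{phi}. In both cases $a_{ij}(\nabla_v\xi)_{ij}\le\frac12(b_{ij}^2-a_{ij}^2)$. Summation proves \eqref{test}.

Now let $X$ have curvature at most $-1$, and put $\delta=d(f,g)$. If $\min\delta\le\frac12$, then $\delta\le\frac12+D\Lambda$ and \eqref{convex} suffices. Otherwise let $T$ be the unit vector at $f$ pointing to $g$, and put
\[
\xi=\sigma T,\qquad\sigma=\delta-\min\delta+\tfrac12\le\tfrac12+D\Lambda .
\]
Let $J$ be the Jacobi field along the unit speed geodesic from $f$ to $g$ with $J(0)=df(v)$ and $J(\delta)=dg(v)$. Let $a_0,b_0$ be the tangential components of these two vectors, and $a,b$ the lengths of their normal components. Then $\nabla_v\xi=(b_0-a_0)T+\sigma(J^\perp)'(0)$. The Jacobi equation gives $|J^\perp|''\ge|J^\perp|$ weakly, so
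\[
|J^\perp(t)|\sinh\delta\le a\sinh(\delta-t)+b\sinh t,
\]
with equality at $t=0$. Hence $\langle J^\perp,(J^\perp)'\rangle(0)\le a(b-a\cosh\delta)/\sinh\delta$. Now \eqref{test} follows from Lemma \ref{lem:elem} and $a_0(b_0-a_0)\le\frac12(b_0^2-a_0^2)$.
\end{proof}

Consider a symmetric space $X=\R^k\times X'$, with $X'$ of noncompact type. Split $X'=X_1\times\dots\times X_l$ according to the eigenvalues of the Ricci tensor. Every isometry of $X$ preserves this splitting. We call the linear part of its action on $\R^k$ its \emph{rotation part}, and consider the isometries with rotation part in a fixed finite group $H\subset O(k)$. Each factor then has an equivariant, homothetic, totally geodesic embedding in some $P_n$, as follows.

For $X_j$, let $\beta$ be the Killing form of its Lie algebra of Killing fields. Send $x$ to the inner product $-\beta(\cdot,\theta_x\cdot)$, where $\theta_x$ is the Cartan involution at $x$. This is equivariant for the adjoint representation. It sends the geodesic with velocity $v$ to a geodesic of squared speed $4\beta(v,v)=-8\,\mathrm{Ric}(v,v)$, and $X_j$ is Einstein. For $\R^k$, send $x$ to the diagonal matrix with entries $\exp\langle x,ae_i\rangle$, where $a\in H$ and $e_1,\dots,e_k$ is an orthonormal basis. The isometries in question then act by monomial matrices.

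Adding the inequalities of Lemma \ref{lem:two} for the factors, we get
\[
E(f)-E(g)\le C(1+\Lambda)\|\tau(f)\|
\]
for maps into $X$. Given $f$, take any $g$ with $\|dg\|\le\|df\|$ and apply this to $\bar f$ and $\bar g$, for which $\Lambda\le2C_0\|df\|$. By \eqref{heat} we obtain $E(f)-E(g)\le C(1+\|df\|)\|\tau(f)\|$. Taking the infimum over $g$ proves the following theorem.

\begin{theorem}\label{thm:rep}
Let $X=\R^k\times X'$, where $k\ge0$ and $X'$ is a symmetric space of noncompact type, and let $H\subset O(k)$ be finite. There is $C=C(M,X,H)$ such that, for every $\rho$ with rotation parts in $H$ and every $\rho$-equivariant $f$,
\begin{equation}\label{main}
\|df\|^2-e(\rho)^2\le C\,(1+\|df\|)\,\|\tau(f)\| .
\end{equation}
For $X=P_n$ and representations in $GL_n(\R)$ one can take $C=C(M)n^{3/2}$. The inequality also holds, with $C=C(M)$, for every $X$ of curvature at most $-1$ and every $\rho$.
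\end{theorem}

\begin{remark}
Treating $\|df\|\ge1$ and $\|df\|\le1$ separately, one deduces
\[
\|df\|\le e(\rho)+2C\|\tau(f)\|+(2C\|\tau(f)\|)^{1/2}.
\]
Neither the square root nor the order $n^{3/2}$ can be improved. The irreducible representation of $SL_2(\R)$ on $\R^n$, $n\ge2$, gives a totally geodesic plane in $P_n$ of curvature $-R^{-2}$, where $R^2=\sum_i(n+1-2i)^2=n(n^2-1)/3$. Let $M=\R/\Z$, and let $f$ run along a horocycle of this plane with speed $v$. Then $e(\rho)=0$, $\|df\|=v$ and $\|\tau(f)\|=v^2/R$. Letting $v\to0$ shows that $C\ge R$.
\end{remark}

We return to maps into a complete manifold $N=X/\G$. We say that $N$ admits the \emph{uniform estimate} if for every $M$ there is $C=C(M,N)$ such that
\begin{equation}\label{U}
\|df\|\le e(\rho)+C\|\tau(f)\|
\end{equation}
for all $f:M\to N$ in all homotopy classes.

\begin{lemma}\label{lem:inj}
For trivial $\rho$, \eqref{U} holds with $C=C(M)$. If $N$ has injectivity radius $\iota>0$, every nontrivial $\rho:\pi_1(M)\to\G$ satisfies $e(\rho)\ge2\iota/(3C_0D)$. In that case \eqref{main}, with one constant for all such $\rho$, implies \eqref{U}.
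\end{lemma}

\begin{proof}
For trivial $\rho$, apply \eqref{convex} to $\bar f$ and a constant map equal to one of its values. With \eqref{heat} this gives $\|df\|^2\le C(M)\|df\|\,\|\tau(f)\|$. The group $\pi_1(M)$ is generated by loops of length at most $3D$. If $\rho$ is nontrivial, $\bar f$ sends one of them to a noncontractible loop, so $2\iota\le3DC_0\|df\|$ for every $f$ in the class. Finally, divide \eqref{main} by $\|df\|+e(\rho)$.
\end{proof}

\begin{theorem}\label{thm:iff}
A complete locally symmetric manifold $N=X/\G$ of nonpositive curvature admits the uniform estimate if and only if its injectivity radius is positive and the rotation parts of $\G$ form a finite group.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:rep} and Lemma \ref{lem:inj}. For necessity, assume \eqref{U} for $M=\R/\Z$.

Suppose that the group of rotation parts is infinite. Then some $\gamma\in\G$ has rotation part $e^Z$ with $Z$ skew, nonzero and as small as we like. After a change of origin, $\gamma$ acts on $\R^k$ by $x\mapsto e^Zx+b$ with $e^Zb=b$. Choose $v$ with $Zv\ne0$ and a $\gamma$-equivariant curve $c$ in $X'$, and put $f(t)=(Re^{tZ}v+tb,c(t))$. Letting $R\to\infty$ in \eqref{U} gives $|Zv|\le C|Z^2v|$. This is false for small $Z$.

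Suppose next that this group is finite and the injectivity radius is zero. Take $\gamma_j\ne1$ and $x_j$ with $d(x_j,\gamma_jx_j)\to0$. Conjugate $\gamma_j$ by an isometry with trivial rotation part that takes $x_j$ to a base point. This does not affect \eqref{U}. A subsequence converges to an element of the compact isotropy group, and suitable powers of this element tend to $1$. Since $\G$ is torsion free, we may pass to powers and assume that $1\ne\gamma_j\to1$.

For large $j$, the isometry $\gamma_j$ is then a translation of $\R^k$ by $b_j\to0$ times $\exp(\varepsilon_jZ_j)$, where $\varepsilon_j\to0$ and $Z_j$ is a Killing field on $X'$ of norm one in the Lie algebra. The pure translations in $\G$ form a discrete group, so $\varepsilon_j\ne0$. We may assume that $Z_j\to Z\ne0$. As $X'$ has negative Ricci curvature, Bochner's formula shows that $|Z|$ is not constant. Choose $p,q$ with $|Z(p)|>|Z(q)|$. Put $f_j(t)=(tb_j,\exp(t\varepsilon_jZ_j)p)$, and define $g_j$ in the same way with $q$. Then $\|df_j\|\to0$ and $\|\tau(f_j)\|=O(\varepsilon_j^2)$. For some $c>0$, \eqref{U} now gives the contradiction
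\[
c\,\varepsilon_j^2\le\|df_j\|^2-\|dg_j\|^2\le2C\|df_j\|\,\|\tau(f_j)\|=o(\varepsilon_j^2).\qedhere
\]
\end{proof}

If $N$ is compact, a theorem of Eberlein \cite{E} says that the pure translations in $\G$ form a lattice in $\R^k$. The rotation parts preserve this lattice, so they form a finite group. Also, the integrated Bochner formula for a target of nonpositive curvature gives
\begin{equation}\label{bochner}
\|\nabla df\|^2\le\|\tau(f)\|^2+\kappa\|df\|^2 .
\end{equation}
We have thus proved the estimate announced in the introduction.

\begin{theorem}\label{thm:W22}
Let $N$ be a compact locally symmetric manifold of nonpositive curvature, and let $\mathrm{Ric}^M\ge-\kappa$ with $\kappa\ge0$. There is a constant $C$, depending only on $M$ and $N$, such that every smooth $f:M\to N$ and every harmonic $h$ homotopic to it satisfy
\begin{equation}\label{W22}
\begin{aligned}
\|df\|&\le\|dh\|+C\|\tau(f)\|,\\
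\|df\|^2+\|\nabla df\|^2&\le\|\tau(f)\|^2+(1+\kappa)\bigl(\|dh\|+C\|\tau(f)\|\bigr)^2 .
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
This gives \eqref{CJ2} with any $C_2>1+\kappa$. The borderline value $C_2=1+\|\mathrm{Ric}^M\|_\infty$ stated in \cite{CJ} cannot be attained for general targets, even in a single class. Take $M=\R/\Z$ and a surface containing a collar $dr^2+(1+r^4)^2d\theta^2$. As $r\to0$, the circles $r=\mathrm{const}$ have $\|df\|^2-\|dh\|^2\sim2r^4$ and $\|\tau(f)\|^2\sim16r^6$.
\end{remark}

\section{Targets of dimension at most three}

From now on $N=X/\G$ is compact. The letter $S$ denotes a finite set of isometries with $1\in S=S^{-1}$, and $S^k$ is the set of products of $k$ of its elements. As in \cite{BF}, put
\[
L(S,x)=\max_{s\in S}d(x,sx),\qquad L(S)=\inf_xL(S,x).
\]
We fix a finite generating set $\Sigma=\Sigma^{-1}\ni1$ of $\pi_1(M)$, a bounded fundamental domain $\Omega\subset\M$, and a point $o\in\Omega$.

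Let a group act properly and cocompactly by isometries on a geodesic space. We say that it has \emph{short conjugators} if, for every $S$ in the group and all points $x,y$, some element $z$ of the centralizer of $S$ satisfies
\begin{equation}\label{short}
d(x,zy)\le KL,\qquad L=L(S,x)+L(S,y)+1,
\end{equation}
where $K$ depends on $S$ only through its cardinality. By the \v Svarc--Milnor lemma this is a property of the group. It is clear for abelian groups, and it passes to direct products. For word hyperbolic groups it is the theorem of Bridson and Howie \cite{BH} that conjugate finite lists have a conjugator of linearly bounded length. Its relevance is the following observation, which follows \cite{KKS1}.

\begin{lemma}\label{lem:shortU}
If $\G$ has short conjugators, then $N$ admits the uniform estimate.
\end{lemma}

\begin{proof}
Apply \eqref{short} to $S=\rho(\Sigma)$, $x=\bar f(o)$ and $y=h(o)$, where $h$ is harmonic and $\rho$-equivariant. So is $zh$. Both $\bar f$ and $zh$ are $C_0\|df\|$-Lipschitz, whence $d(\bar f,zh)\le C(1+\|df\|)$. Now \eqref{convex} and \eqref{heat} give \eqref{main}, and Lemma \ref{lem:inj} applies.
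\end{proof}

We shall verify \eqref{short} through the action on the tree of the torus decomposition. Behrstock and Dru\c tu \cite{BD} used this action to get a quadratic bound for single elements of graph manifold groups. We need a linear bound for lists.

Let $Y$ be a tree or $\HH^3$. Nearest point projection to a geodesic line in $Y$ has the following standard property, with a universal constant $R$.
\begin{itemize}
\item[(P)] If the projections of $p$ and $q$ are more than $R$ apart, the segment $[p,q]$ passes within $R$ of every point between these projections.
\end{itemize}
Suppose that a group acts on a metric space $(X_0,d)$ and on $Y$, with an equivariant map $X_0\to Y$. An element $g$ that is hyperbolic on $Y$ has an axis $A$ and a translation length $\ell$. Let $\pi:X_0\to A$ be the given map followed by the projection.

\begin{lemma}\label{lem:axis}
Assume that there is $c\ge1$ such that for every hyperbolic $g$:
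\begin{itemize}
\item[\rm(a)] $\ell\ge1/c$, and if $s$ does not commute with $g$, the projection of $sA$ to $A$ has diameter at most $c\ell$;
\item[\rm(b)] $d_Y(\pi x,\pi y)\le\ell$ implies $d(x,y)\le c\,(d(x,gx)+d(y,gy)+1)$.
\end{itemize}
Then \eqref{short} holds, with $K=K(c)$, whenever $S^2$ contains a hyperbolic element $g$.
\end{lemma}

\begin{proof}
If $g$ commutes with $S$, choose a power $z$ of $g$ with $d_Y(\pi x,\pi zy)\le\ell$, and use (b).

Otherwise pick $s\in S$ not commuting with $g$. Let $J$ be the projection of $sA$ to $A$, and $J'$ that of $A$ to $sA$. Both have diameter at most $c\ell$. Fix an integer $k>c(1+2R)$. The projections of $sx$ and $sg^kx$ to $sA$ are $k\ell$ apart. So one of these two points, say $x'$, has its projection $p'$ at distance more than $R$ from $J'$. By (P), the segment from the image of $x'$ to $\pi x'$ passes within $R$ of $p'$. Projecting to $A$, we find $d_Y(\pi x',J)\le R$.

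Choose $y'\in\{sy,sg^ky\}$ in the same way. Then $d_Y(\pi x',\pi g^jy')\le\ell$ for some $|j|\le k$. The points $x'$ and $g^jy'$ arise from $x$ and $y$ by words of bounded length in $S$. Hence they lie within $CL$ of $x$ and $y$, and $g$ moves them by at most $CL$. Now (b) gives \eqref{short} with $z=1$.
\end{proof}

\begin{lemma}\label{lem:cusp}
Let $G$ be a torsion free nonuniform lattice in $PSL_2(\mathbb C)$. Let $X_0$ be the complement in $\HH^3$ of an invariant family of open horoballs with disjoint closures, one at each parabolic point, and let $d$ be its path metric. Then $G$ has short conjugators. Moreover, there is $C$ such that, for any two distinct boundary horospheres $W,W'$, the points of $W$ within $d$-distance $r$ of $W'$ form a set of diameter at most $C(r+1)$.
\end{lemma}

\begin{proof}
We first show that if $x,x',p\in X_0$ and the hyperbolic segment $[x,x']$ contains a point $q$ with $d_{\HH}(p,q)\le R'$, then
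\begin{equation}\label{neuter}
d(x,p)\le2e^{R'}\bigl(d(x,x')+1\bigr).
\end{equation}
Let $t$ be the hyperbolic distance from $q$ to a shortest path in $X_0$ from $x$ to $x'$. If $t>0$, this path turns through an angle $\pi$ as seen from $q$, so its length is at least $\pi\sinh t$. Thus $e^t\le d(x,x')+1$. Replacing segments inside horoballs by horocyclic arcs shows that $d\le2\sinh(d_{\HH}/2)$ on $X_0$. So $p$ is within $d$-distance $e^{R'+t}$ of the path, and \eqref{neuter} follows.

Use the upper half space model with $W$ at height one. A hyperbolic segment from $W'$ to $W$ first reaches height one within horizontal distance $3/2$ of the point $p\in W$ above the centre of $W'$. Hence \eqref{neuter} gives the last assertion.

We check the hypotheses of Lemma \ref{lem:axis} for $Y=\HH^3$. Translation lengths in $G$ are bounded below, and so is the displacement of points of $X_0$ by nontrivial elements. Every period of an axis $A$ meets $X_0$. Suppose that the projection of $sA$ to $A$ is longer than $c\ell$. For large $c$, the two lines are then as close as we like along three periods. One of the elements $g^{-1}sg^{\pm1}s^{-1}$ therefore moves a point of $A\cap X_0$ so little that it is trivial. Thus $sA=A$. The stabilizer of $A$ is cyclic, so $s$ commutes with $g$. This proves (a). For (b), take $p\in A\cap X_0$ within $\ell$ of $\pi x$, and fix an integer $k\ge2$ with $k\ell>R$ for all $g$. By (P), both $[g^{-k}x,g^kx]$ and $[g^{-k}y,g^ky]$ pass within $R$ of $p$. Now use \eqref{neuter}.

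It remains to treat $S\ne\{1\}$ with no hyperbolic element in $S^2$; the case $S=\{1\}$ follows from cocompactness. For parabolics $a,b$ with different fixed points, the traces of $ab^{\pm1}$ are $2\pm\mu$ with $\mu\ne0$, so one of these products is hyperbolic. Hence $S$ lies in the stabilizer $\Z^2$ of one horosphere $W$. With $W$ at height one, each $s\in S\setminus\{1\}$ is a horizontal translation whose length is bounded below. So $[x,sx]$ passes within a bounded distance of $W$, and \eqref{neuter} gives $d(x,W)\le CL$. The same holds for $y$. Since $\Z^2$ centralizes $S$ and acts cocompactly on $W$, \eqref{short} follows.
\end{proof}

\begin{theorem}\label{thm:three}
The estimates \eqref{W22} hold with $C=C(M,N)$ for every compact $N$ of nonpositive curvature and dimension at most three.
\end{theorem}

\begin{proof}
We may replace $N$ by a finite cover. Indeed, $f$ and $h$ lift to one of finitely many covers of $M$, and all norms are multiplied by the same factor. By Lemma \ref{lem:shortU} and \eqref{bochner}, it suffices to show that $\G$ then has short conjugators.

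By geometrization and the splitting theorem of Leeb and Scott (see \cite{AFW,LS}), we may assume that $N$ is orientable and of one of two kinds. In the first, $\G$ is the product of a free abelian group and a word hyperbolic group, and we are done. In the second, disjoint totally geodesic flat tori cut $N$ into pieces. Each piece either has an interior that carries a complete hyperbolic metric of finite volume, or is diffeomorphic to $B\times S^1$ for a surface $B$ with boundary and $\chi(B)<0$. Where two product pieces meet, their circle fibres have different slopes.

Call the lifts of the tori to $X$ \emph{walls}, and the lifts of the pieces \emph{blocks}. They are convex. They are the edges and vertices of a tree $Y$, on which $\G$ acts without inversions. Map the interior of each block to its vertex, and each wall to the midpoint of its edge. Stabilizers of blocks have short conjugators, by Lemma \ref{lem:cusp} or as products of a free group with $\Z$.

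Let $W_1,W_2,W_3$ be consecutive edges of a geodesic in $Y$. We claim that
\begin{equation}\label{walls}
\operatorname{diam}\{p\in W_2: d(p,W_1)\le r,\ d(p,W_3)\le r\}\le C(r+1).
\end{equation}
Each block is equivariantly quasi-isometric to a space $X_0$ as in Lemma \ref{lem:cusp}, or to $\widetilde B\times\R$ with $B$ hyperbolic with geodesic boundary. If a block adjacent to $W_2$ is of the first type, Lemma \ref{lem:cusp} gives the claim. In $\widetilde B$, the points of one boundary line within $r$ of another form an interval of length at most $2r+C$. So if both blocks are of the second type, the set lies within $C(r+1)$ of a fibre of each. These fibres have different slopes in the plane $W_2$, and there are finitely many orbits of walls. This proves \eqref{walls}.

In particular, an element fixing three consecutive edges preserves a nonempty bounded set in $X$, so it is trivial. As $\G$ is torsion free, the stabilizer of an axis $A$ is therefore cyclic. If $A\cap sA$ is longer than $\ell+3$, one of the elements $g^{-1}sg^{\pm1}s^{-1}$ fixes three consecutive edges. Then $sA=A$, and $s$ commutes with $g$. This is hypothesis (a) of Lemma \ref{lem:axis}. In the situation of (b), the geodesics of $X$ from $g^{-4}x$ to $g^4x$ and from $g^{-4}y$ to $g^4y$ cross three common consecutive walls. So \eqref{walls} gives (b).

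It remains to treat $S\ne\{1\}$ with no hyperbolic element in $S^2$. By Serre's lemma \cite[I.6.5]{Se}, $S$ fixes a nonempty subtree $Y_S$, and its diameter is at most two. The point $x$ lies within $L$ of a block of $Y_S$. To see this, suppose that the image of $x$ is outside $Y_S$, and let $v$ be the nearest vertex of $Y_S$. Some $s\in S$ moves the edge that leaves $v$ towards $x$, so the geodesic from $x$ to $sx$ meets the block $v$.

Thus there are points $x',y'$ in blocks of $Y_S$, within $L$ of $x,y$, that $S$ moves by at most $3L$. At most two walls separate these blocks. They are convex and $S$-invariant, so $S$ moves the projections of $x$ to them by at most $L$. We get a chain of at most four points from $x'$ to $y'$, in which neighbours lie in a common $S$-invariant block. Apply \eqref{short} in each of these blocks, and multiply the centralizing elements.
\end{proof}

By Minkowski's inequality, the uniform estimate also passes to Riemannian products of the targets treated so far.

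\section{General compact targets}

Let $N=X/\G$ be any compact manifold of nonpositive curvature. By \eqref{bochner}, the estimate \eqref{CJ2} holds with constants independent of the class exactly when
\begin{equation}\label{weak}
\|df\|\le C_*\bigl(e(\rho)+\|\tau(f)\|\bigr)
\end{equation}
holds with one constant $C_*$ for all $f:M\to N$. We compare this with the condition
\begin{equation}\label{B}
L(S^k,x)\le K\bigl(L(S,x)+kL(S)+k\bigr)\qquad\text{for all $x$ and all }k\ge1 .
\end{equation}
It says that the cost of a badly chosen base point does not grow with $k$. It is modelled on an inequality of Bochi for products of matrices \cite{Bo}. Note that
\begin{equation}\label{tri}
L(S^k,x)\le2d(x,z)+kL(S,z)\qquad\text{for every }z.
\end{equation}

For $S=\rho(\Sigma)$ we can pass from maps to points and back, with constants $C$ independent of $\rho$. By \eqref{heat}, the point $x=\bar f(o)$ satisfies
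\begin{equation}\label{mappoint}
L(S,x)+\sup_\Omega d(\bar f,x)\le C\|df\| .
\end{equation}
Conversely, each $x\in X$ gives a smooth equivariant map $u_x$ with
\begin{equation}\label{pointmap}
\sup|du_x|+\sup_\Omega d(u_x,x)\le CL(S,x).
\end{equation}
To construct it, take a smooth partition of unity $(\chi_\lambda)$ on $\M$, formed by the translates under $\lambda\in\pi_1(M)$ of one compactly supported function. Let $u_x(p)$ be the centre of mass of the points $\rho(\lambda)x$ with weights $\chi_\lambda(p)$. Only finitely many $\lambda$ contribute on $\Omega$, which gives the distance bound. For the derivative bound, differentiate $\sum\chi_\lambda\exp_{u_x}^{-1}(\rho(\lambda)x)=0$ and use that the Hessian of $\frac12d^2(\cdot,q)$ is at least $1$. In particular, $L(S)$ and $e(\rho)$ are comparable.

\begin{theorem}\label{thm:crit}
The estimate \eqref{CJ2} holds for all maps $M\to N$, with constants independent of the homotopy class, if and only if \eqref{B} holds with one constant $K$ for all sets $S=\rho(\Sigma)$, where $\rho:\pi_1(M)\to\G$. In particular, its validity depends only on the groups $\pi_1(M)$ and $\pi_1(N)$.
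\end{theorem}

\begin{proof}
By Lemma \ref{lem:inj} we need only consider nontrivial $\rho$, for which $e=e(\rho)$ is bounded below.

Assume \eqref{B}. Put $F=\|df\|$, $x=\bar f(o)$ and $r=L(S^k,x)$, so that $r\le C(F+ke)$. We use circumcentres as in \cite{BF}, where the idea is attributed to V.~Lafforgue. Let $c_j$ and $r_j$ be the circumcentre and circumradius of $S^jx$. For $s\in S$, the strong convexity of $d^2$ gives
\[
\max_{q\in sS^jx}d(y,q)^2\ge r_j^2+d(y,sc_j)^2\qquad\text{for all }y.
\]
Since $sS^jx\subset S^{j+1}x$, it follows that $d(c_{j+1},sc_j)^2\le r_{j+1}^2-r_j^2$. As $r_k\le r$ and $1\in S$, some $j<k$ has $L(S,c_j)\le2r/\sqrt k$. Also $d(x,c_j)\le r$. Apply \eqref{convex} to $\bar f$ and $u_{c_j}$. With \eqref{heat}, \eqref{mappoint} and \eqref{pointmap} we obtain
\[
F^2\le C\Bigl(\frac{r^2}k+(F+r)\|\tau(f)\|\Bigr)\le C'\Bigl(\frac{F^2}k+ke^2+(F+ke)\|\tau(f)\|\Bigr),
\]
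where $C'$ is independent of $k$ and $\rho$. Fixing $k\ge2C'$ gives \eqref{weak}.

Conversely, assume \eqref{weak}. Let $f_t$ be the heat flow from $u_x$, and $F(t)=\|df_t\|$. As long as $F\ge2C_*e$, we have $\|\tau(f_t)\|\ge F/(2C_*)$, and hence
\[
-F'=\frac{\|\tau(f_t)\|^2}F\ge\frac{\|\tau(f_t)\|}{2C_*}\ge\frac F{4C_*^2}.
\]
So there is a first time $T\ge0$ with $F(T)\le2C_*e$, and $\int_0^T\|\tau(f_t)\|dt\le2C_*F(0)$. The integral over $[T,T+1]$ is at most $F(0)$. Thus $\|d(u_x,f_{T+1})\|\le CL(S,x)$. For $z=f_{T+1}(o)$, the bounds \eqref{mappoint} and \eqref{pointmap} now give $d(x,z)\le CL(S,x)$ and $L(S,z)\le Ce\le C'L(S)$. Then \eqref{tri} yields \eqref{B}.

Finally, by the \v Svarc--Milnor lemma, \eqref{B} is unchanged if $X$ is replaced by $\G$ with a word metric.
\end{proof}

\begin{lemma}\label{lem:B}
Condition \eqref{B} holds with one constant for all sets $S$ of isometries of a given geodesic Gromov hyperbolic space, and for all $S\subset GL_n(\R)$ acting on $P_n$.
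\end{lemma}

\begin{proof}
Put $L=L(S,x)$, and choose $y$ with $l=L(S,y)\le L(S)+1$. By \eqref{tri}, it suffices to find $z$ with $d(x,z)\le CL$ and $L(S,z)\le C(l+1)$.

In a $\delta$-hyperbolic space, take $z=y$ if $d(x,y)\le L$. Otherwise take $z\in[x,y]$ with $d(x,z)=L$, and put $t=d(y,z)$. For $s\in S$, the Gromov products $(z|x)_y$, $(x|sx)_y$ and $(sx|sz)_y$ are all at least $t-l$. Hence $(z|sz)_y\ge t-l-2\delta$, and so $d(z,sz)\le3l+4\delta$.

In $P_n$ we again close gaps. We may assume that $x=1$ and $y=\diag(e^{2a_i})$ with $a_1\ge\dots\ge a_n$. The entries of $s\in S$ satisfy $|s_{ij}|\le e^{L/2}$ and $|s_{ij}|e^{a_j-a_i}\le e^{l/2}$. Put $z=\diag(e^{2b_i})$, where $b_n=0$ and $b_i-b_{i+1}=\min(a_i-a_{i+1},L/2)$. Then $d(x,z)\le n^{3/2}L$, and $b_j-b_i\le\max(a_j-a_i,-L/2)$ for all $i,j$. Hence $|s_{ij}|e^{b_j-b_i}\le e^{l/2}$. Since $S=S^{-1}$, this gives $L(S,z)\le\sqrt n\,(l+2\log n)$.
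\end{proof}

\begin{theorem}\label{thm:undist}
Suppose that a subgroup $\G_0$ of finite index in $\pi_1(N)$ acts isometrically on spaces $Y_1,\dots,Y_r$, each of which is a geodesic Gromov hyperbolic space, or a space $P_n$ with an action through $GL_n(\R)$. If an orbit map $\G_0\to Y_1\times\dots\times Y_r$ is a quasi-isometric embedding, then \eqref{CJ2} holds for every $M$, with constants depending only on $M$ and $N$.
\end{theorem}

\begin{proof}
For $S\subset\G_0$, the minimal displacement of $S$ in each $Y_i$ is at most $C(L(S)+1)$. Adding the inequalities of Lemma \ref{lem:B} at orbit points therefore gives \eqref{B} on $X$. For general $S$, we may take $\G_0$ normal, of index $q$. Every coset that meets the group generated by $S$ also meets $S^q$. With $S_0=S^{2q+1}\cap\G_0$, induction gives $S^k\subset S_0^kS^q$. Hence $L(S^k,x)\le L(S_0^k,x)+qL(S,x)$. Since $L(S_0,\cdot)\le(2q+1)L(S,\cdot)$, condition \eqref{B} holds for $S$, and Theorem \ref{thm:crit} applies.
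\end{proof}

\begin{remark}
We do not know whether \eqref{B} holds for every compact manifold of nonpositive curvature. If it does, no element of $\G$ can act on an invariant flat with a linear part of infinite order, since the first family of curves in the proof of Theorem \ref{thm:iff} would violate \eqref{weak}. This cannot follow from compactness and triangle comparison alone. Leary and Minasyan \cite{LM} constructed groups acting properly and cocompactly on the product of $\R^2$ and a tree, with an element $\gamma$ that rotates $\R^2$ through an irrational multiple of $\pi$. There \eqref{B} fails for $S=\{1,\gamma^{\pm q}\}$, when $\gamma^q$ rotates through a small angle and $x$ is far from the centre of rotation.
\end{remark}

\end{document}
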